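# Which genus one knots are 1.5-solvable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Davis gave a necessary condition and a sufficient condition for a genus one knot to be 1.5-solvable, in terms of a derivative curve on its Seifert surface. They conjectured that the sufficient condition is necessary. We give a condition that is both necessary and sufficient, in the Witt group of ℚ(x). It shows that their conjecture is false for every Alexander polynomial to which it applies. We also sharpen their signature theorem and their theorem on doubling operators.

## 1. Introduction

Manifolds are smooth, compact and oriented. Let $M_K$ be zero surgery on a knot $K$. Put $\Lambda=\mathbb Z[t^{\pm1}]$, and write $\mathcal A(X)=H_1(X;\Lambda)$ when $H_1(X)=\mathbb Z$.

We use the definition of 1.5-solvability in [CD, Definition 2.4]. A **solution** for $K$ is a 4-manifold $Y$ with $\partial Y=M_K$ such that:

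- $H_1(M_K)\to H_1(Y)$ is an isomorphism;
- $H_2(Y)$ has a basis of embedded connected surfaces $L_i,D_i$ with trivial normal bundles, disjoint except that $L_i$ meets $D_i$ transversely once;
- loops on these surfaces are null-homologous in $Y$, and loops on the $L_i$ vanish in $\mathcal A(Y)\otimes\mathbb Q$.

We call $Y$ **strict** if loops on the $L_i$ vanish in $\mathcal A(Y)$ itself. This is the original notion of Cochran, Orr and Teichner [COT].

Except in Theorem E, $K$ has a genus one Seifert surface containing a **derivative** $J$, that is, a nonseparating simple closed curve of self-linking zero. We assume
$$\Delta_K(t)\doteq(mt-n)(nt-m),\qquad m\ge1,\quad n=m+1 .$$
The derivative is **associated** to $Y$ if it spans the kernel of $\mathcal A(M_K)\otimes\mathbb Q\to\mathcal A(Y)\otimes\mathbb Q$. Every solution has an associated derivative [CHL, Lemma 5.5].

### Previous results

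Restrictions on the Levine–Tristram signature $\sigma_J$ were found in [Co, COT2, GL]. Powell [Po] developed a general algebraic obstruction to 1.5-solvability. Davis, Martin, Otto and Park [DMOP] proved that every $K$ as above is 1-solvable. To my knowledge, the best results on derivatives at level 1.5 are those of Cochran and Davis:

- If $J$ is associated to a solution, then $\sigma_J(\omega^k)=g(\omega^n)-g(\omega^m)$ for some $k\geq 1$ and some real function $g$ [CD, Theorem 1.7].
- If $J$ is algebraically concordant to $T_{(m,1)}\#-T_{(n,1)}$ for some knot $T$, then $J$ is associated to a solution [CD, Theorem 1.6].

They conjectured the converse of the second statement [CD, Conjecture 1.5]. They also suggested a weaker converse, with $J$ replaced by a cable $J_{(k,1)}$.

### New results

Let $W(\mathbb Q(x))$ be the Witt group of hermitian forms for the involution $\bar x=x^{-1}$. Let $c_k$ be the endomorphism induced by $x\mapsto x^k$. For a Seifert matrix $B_J$ of $J$, put
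$$w(J)=[(1-x)B_J+(1-x^{-1})B_J^T]\in W(\mathbb Q(x)).$$
The map $w$ embeds the algebraic concordance group, and $w(J_{(k,1)})=c_kw(J)$; see [Li].

**Theorem A.** *The following are equivalent.*

1. *$K$ has a solution to which $J$ is associated.*
2. *There are $k\ge1$ and $S\in W(\mathbb Q(x))$ with $c_kw(J)=c_nS-c_mS$.*
3. *Condition (2) holds with $k$ a power of $m$.*

**Theorem B.** *Suppose that (3) holds and that $\det S$ has even order of vanishing at every root of unity of odd prime power order. Then the solution can be chosen strict. The hypothesis on $\det S$ is automatic if every cyclotomic factor of $\Delta_J$ has even multiplicity.*

For such $J$, condition (2) therefore characterizes solvability in the sense of [COT] as well. I do not know whether the parity hypothesis can be removed from Theorem B. The sufficient condition of [CD] is the case $k=1$, $S=-w(T)$.

**Theorem C.** *The Cochran–Davis conjecture is false for every $m$, under either definition of a solution.*

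1. *For every $m\geq 1$ there is a knot $K$ with a strict solution and associated derivative $J$ such that no nonzero multiple of any cable $J_{(k,1)}$, $k\ge1$, is algebraically concordant to a knot $T_{(m,1)}\#-T_{(n,1)}$.*
2. *If $m=2$ and $J$ is the figure-eight knot, then $J$ is associated to a strict solution, but the equation in Theorem A cannot be solved with $k=1$.*

Thus Theorem A needs both the cable and the classes $S$ that do not come from knots.

Call an integer-valued step function on the circle **admissible** if it is invariant under conjugation and jumps only at algebraic numbers.

**Corollary D.** *If $J$ is associated to a solution, then $\sigma_J(\omega)=g(\omega^n)-g(\omega^m)$ almost everywhere, for an admissible $g$ that is unique up to a constant. Conversely, suppose $\sigma_J$ has this form. Then for all large $j$, every genus one knot with the same $m$ and with derivative $\#^{2^j}J$ has a strict solution.*

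The last result concerns a doubling operator $P_\eta$: a satellite operator of winding number zero, with slice pattern $P$ and axis $\eta$.

**Theorem E.** *Assume the hypotheses of [CD, Theorem 1.10]:*

- *the annihilator of $\eta$ in $\mathcal A(M_P)\otimes\mathbb Q$ is coprime to every nonzero polynomial $at^j-b$;*
- *for each Lagrangian submodule $Q$ there is a slice disc for $P$ whose kernel $Q'$ satisfies $\eta\notin Q+Q'$.*

*If $P_\eta(J)$ has a solution, then some cable $J_{(k,1)}$, $k\ge1$, is algebraically slice.*

The conclusion in [CD] is that $\sigma_J=0$. Theorem E also detects torsion classes.

Our obstruction uses the cut-open null-bordisms of [CD], with Witt classes in place of signatures. The main new step is the converse. The class $S$ need not be integral. We classify its ramification and remove it using explicit Lagrangians over a noncommutative group ring.

## 2. Preliminaries

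For a torsion-free abelian group $H$, let $\mathbb Q(H)$ be the fraction field of $\mathbb Q[H]$, with the involution that inverts $H$. An element $a$ is *symmetric* if $a=\bar a$. A *norm* is an element $a\bar a$. Diagonal forms are written $\langle a_1,\dots,a_s\rangle$.

Put
$$r=n/m,\qquad A=\mathbb Z[1/mn]\cong\Lambda/(mt-n),\qquad F=\mathbb Q(A).$$
Write the group element $a\in\mathbb Q$ as $x^a$, and define $\theta(x^a)=x^{ra}$. Let $G=A\rtimes\langle t\rangle$, where $tx^at^{-1}=x^{ra}$.

With $y=x^{1/k}$, condition (2) reads $w(J)=(\theta-1)S(y^m)$. Witt groups commute with increasing unions of fields. Moreover $c_{mn}^j$ and $c_m^{2j}$ agree modulo the image of $c_n-c_m$. Hence
$$(2)\iff w(J)\in(\theta-1)W(\mathbb Q(x^{\mathbb Q})),\qquad (3)\iff w(J)\in(\theta-1)W(F).\tag{2.1}$$

We use the following standard facts. General background on forms is in [Sc].

**(F1)** Let $E$ be $\mathbb Z$ or a field of characteristic zero with involution, and let $\bar y=y^{-1}$. Then $W(E)\to W(E[y^{\pm1}])$ is an isomorphism [Ra, MR].

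**(F2)** A class $S\in W(\mathbb Q(x))$ has an admissible signature function $\sigma_S$, defined almost everywhere. If $\sigma_S=0$, then a power of $2$ kills $S$. This is Pfister's local–global principle applied to the trace form.

**(F3)** $M_J$ bounds a manifold $X_J$ of signature zero, with $\pi_1X_J=\mathbb Z$ generated by the meridian. Its equivariant intersection form is a matrix $\lambda_J$ over $\mathbb Z[x^{\pm1}]$, and $\lambda_J(1)$ is the ordinary unimodular form. With suitable orientation conventions, $[\lambda_J]=w(J)$ ([Li]; see also [CCS, Theorem 1.1(4)]).

Conversely, every hermitian matrix over $\mathbb Z[x^{\pm1}]$ that is unimodular of signature zero at $x=1$ represents $w(J)$ for some knot $J$. Indeed, after adding $\langle1,-1\rangle$ we can diagonalize it at $x=1$. Levine's construction [Le] then realizes it as the equivariant linking matrix of a $\pm1$-framed unlink in the complement of an unknot.

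**(F4)** Let $O$ be an involution-invariant valuation ring with fraction field $E$. An invertible form over $O$ that is hyperbolic over $E$ has a Lagrangian summand, obtained by intersecting a Lagrangian with the lattice. So reduction to the residue field is well defined on classes represented over $O$. In particular, $W(E)\to W(E(y^{\mathbb Q}))$ is injective, as one sees by setting $y=1$.

**(F5)** Suppose $O$ is discrete, with symmetric uniformizer $\pi$, and the involution on its residue field $\kappa$ is nontrivial. There is a residue homomorphism $\partial_\pi:W(E)\to W(\kappa)$. For symmetric units $u$ it sends $\langle u\rangle$ to $0$ and $\langle\pi u\rangle$ to $\langle u\bmod\pi\rangle$. Its kernel consists of the classes represented by invertible matrices over $O$.

Let $B$ be a domain with involution, of characteristic zero. A Witt class over its fraction field is **unramified** at a height one prime $\mathfrak p$ if either $\bar{\mathfrak p}\ne\mathfrak p$ or the class is represented by an invertible matrix over $B_{\mathfrak p}$. The next lemma is the standard purity argument; compare [CS].

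**Lemma 2.1.** *Let $B$ be regular of dimension at most two, with all finitely generated projective modules free. A class unramified at every height one prime is represented by an invertible matrix over $B$. The same holds for an increasing union of such rings $B_i$ in which height one primes contract to height one primes.*

*Proof.* Represent the class by a matrix over $B$ with determinant $\delta$. At height one primes not containing $\delta$, take the standard lattice.

At each remaining invariant prime, choose a unimodular lattice. One exists: splitting metabolic planes off a unimodular representative gives such a lattice in the anisotropic part, and hyperbolic planes also have one. At each remaining conjugate pair of primes, choose mutually dual lattices.

The intersection of these local lattices is reflexive and self-dual. It is projective because $B$ is regular of dimension at most two, so it is free.

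For a union, the ramified primes of the $B_i$ form an inverse system of finite sets. An element of the inverse limit would give a ramified height one prime of the union. So one of the sets is empty. ∎

### The fundamental cobordism

Attach a 2-handle to $M_K\times[0,1]$ along $J$. The new boundary is $M_J\#(S^1\times S^2)$. Adding a 3-handle gives a cobordism $C$ from $M_K$ to $M_J$ [CHL, §8; CD, §2]. Then $\mathcal A(C)=\mathcal A(M_K)/\langle J\rangle$.

Let $\alpha,\beta$ be meridians of the two bands of the Seifert surface, with $\alpha$ around the band containing $J$. Up to sign and order, the push-offs of $J$ are $m\beta$ and $n\beta$. Killing $J$ therefore kills $\beta$. The remaining Seifert relation is $mt\alpha=n\alpha$, after replacing $t$ by $t^{-1}$ if necessary. The curve $\alpha$ is a meridian in $M_J$. Thus
$$\mathcal A(C)\cong A,\quad\text{with the meridian of }J\text{ corresponding to }x.\tag{2.2}$$

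## 3. The obstruction

A **null-bordism** will mean a 1.5-null-bordism in the sense of [CD, Definition 2.9]. This is a connected 4-manifold $V$ such that $\partial V=M_J$, $H_1(V)=\mathbb Z$, the map $H_1(M_J)\to H_1(V)$ is zero, and $H_2(V)/H_2(\partial V)$ has a basis $L_i,D_i$, $1\le i\le g$, as in the definition of a solution. Duality gives $b_3(V)=1$ and $b_2(V)=2g+1$, so $\chi(V)=2g$.

**Proposition 3.1.** *Let $V$ be a null-bordism and $H$ a finite-dimensional $\mathbb Q[t^{\pm1}]$-module. Suppose a module map $\mathcal A(V)\to H$ sends the meridian of $J$ to a nontrivial element $x$. Let $\theta$ be the automorphism of $\mathbb Q(H)$ induced by $t$. Then $w(J)\in(\theta-1)W(\mathbb Q(H))$.*

*Proof.* The resulting map $\pi_1V\to\Gamma=H\rtimes\mathbb Z$ kills each $\pi_1L_i$. The group $\Gamma$ is poly-torsion-free-abelian. Let $\mathcal K$ be the skew field of fractions of $\mathbb Z\Gamma$.

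By [COT, Propositions 2.9 and 2.11], a finite connected complex with $b_1=1$ and a nontrivial homomorphism to $\Gamma$ has $H_0=H_1=0$ with coefficients in $\mathcal K$. This applies to $M_J$ and $V$. It also applies to the exterior of the $L_i$, since the duals kill their meridians in homology.

By duality, $H_2(V;\mathcal K)$ has a nonsingular form and dimension $\chi(V)=2g$. The exact sequence for the exterior shows that intersection with the $L_i$ maps it onto $\mathcal K^g$. So the $L_i$ span a Lagrangian.

Choose a map $V\to S^1$ that is an isomorphism on $H_1$ and is constant on $M_J\cup\bigcup L_i$. Cut $V$ along the preimage $\Sigma$ of another, regular, value, and call the result $U$. It lifts to the infinite cyclic cover, so it is a manifold over $H$, with boundary $M_J\sqcup\Sigma\sqcup-t\Sigma$.

The map $H_2(U;\mathbb Q(H))\to H_2(V;\mathcal K)$ preserves intersections. It sends classes orthogonal to all the $L_i$ into the span of the $L_i$. So in $H_2(U;\mathbb Q(H))$, both the span of the $L_i$ and its orthogonal complement are totally isotropic. The form of $U$, modulo its radical, is therefore Witt trivial.

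We now close up $U$. The group $\Omega_3(H)=\bigwedge^3H$ is generated by 3-tori. Its multilinear and alternating relations are realized by products of $T^2$ with a surface. These products have trivial twisted and ordinary Witt classes. Indeed, the homology vanishes if the coefficient system is nontrivial on $T^2$, and otherwise the Künneth formula supplies a Lagrangian.

Choose a cobordism $Z$ over $H$ from $\Sigma$ to a union of tori. Glue $X_J$, $Z$ and $tZ$ to $U$, with the appropriate orientations. The remaining boundary is a union of tori representing zero in $\Omega_3(H)$. Fill it with the products just described.

The resulting closed manifold has signature zero, since $U$ does and the signatures of $Z$ and $tZ$ cancel. The group $\Omega_4(H)$ is generated by $\mathbb{CP}^2$ and 4-tori, so the twisted Witt class of this closed manifold is zero too. Novikov additivity gives $w(J)=\pm(\theta-1)[\lambda_Z]$, where $\lambda_Z$ is the nonsingular part of the twisted form of $Z$. ∎

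The Alexander module may have Jordan blocks. The next lemma removes them.

**Lemma 3.2.** *Let $H=\mathbb Q[t^{\pm1}]/(t-r)^d$ with $d\ge2$, and let $H'=(t-r)H$. If $S\in W(\mathbb Q(H))$ and $\theta S-S$ comes from $W(\mathbb Q(H'))$, then so does $S$.*

*Proof.* Put $E=\mathbb Q(H')$. Inverting the nonzero elements of $\mathbb Q[H']$ in $\mathbb Q[H]$ gives a $\theta$-invariant ring $B=E[y^{\mathbb Q}]$. By Lemma 2.1 and (F1), it suffices to show that $S$ is unramified on $B$.

Represent $S$ by a matrix over $\mathbb Q[H]$ with determinant $f$. The set of ramified primes is $\theta$-invariant. So a ramified prime $\mathfrak p$ would contain $\theta^jf$ for every $j\in\mathbb Z$.

Order the group $H'$, and give $E$ the valuation that takes the least monomial. Extend it to the algebraic extension $B/\mathfrak p$. The value group is still $H'$, because $H'$ is divisible. Restricting to monomials gives a linear retraction $v:H\to H'$.

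Since $\theta^jf$ vanishes in $B/\mathfrak p$, two of its monomials have the same valuation. Only finitely many differences of monomials occur in $f$. Hence the line $\ker v$ is invariant under a nonzero power of $t$. Such a power acts on $H$ as a single Jordan block, whose only eigenline lies in $H'$. This contradicts $\ker v\cap H'=0$. ∎

**Proof of (1)⇒(2).** If $J$ is associated to $Y$, then $V=Y\cup C$ is a null-bordism, and the meridian $x$ is nontrivial in $\mathcal A(V)\otimes\mathbb Q$ [CD, Lemma 2.8 and Proposition 2.10]. By (2.2), it is killed by $t-r$.

Project to a cyclic primary summand $H=\mathbb Q[t^{\pm1}]/(t-r)^d$ in which $x$ survives. There $x$ spans the eigenline. Apply Proposition 3.1, and then apply Lemma 3.2 repeatedly, using the injectivity in (F4). This gives $w(J)\in(\theta-1)W(\mathbb Q(x^{\mathbb Q}))$, which is (2). ∎

**Lemma 3.3.** *Let $s,h\in L^2(S^1)$ satisfy $s(\omega^k)=h(\omega^n)-h(\omega^m)$. Then $h(\omega)=g(\omega^k)$ for some $g$. If $s=0$, then $h$ is constant.*

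*Proof.* As in [CD, §4], compare Fourier coefficients. Write $h=\sum a_j\omega^j$, and set $a_j=0$ for $j\notin\mathbb Z$. Then $a_{l/n}=a_{l/m}$ whenever $l\notin k\mathbb Z$.

Let $j\notin k\mathbb Z$, and choose a prime $p$ dividing the denominator of $j/k$. If $p\nmid n$, we get $a_j=a_{jr}=a_{jr^2}=\cdots$. Otherwise $p\nmid m$, and we get $a_j=a_{j/r}=a_{j/r^2}=\cdots$. Square summability forces $a_j=0$. If $s=0$, this applies for every $k$. ∎

**Lemma 3.4.** *If $\sigma_J(\omega)=g(\omega^n)-g(\omega^m)$ with $g$ admissible, then $2^jw(J)\in(c_n-c_m)W(\mathbb Q(x))$ for some $j$.*

*Proof.* Regard $g$ as a function of $\xi=x+x^{-1}\in(-2,2)$. For rational $a$, the signature of $\langle\xi-a\rangle$ jumps by $2$ at $a$.

Let $\alpha$ be algebraic with minimal polynomial $f$. Choose rationals $a<\alpha<b$ with no other root of $f$ in $[a,b]$. The signature of $\langle f(\xi)\rangle\otimes\langle\xi-a,b-\xi\rangle$ jumps by $\pm4$ at $\alpha$, by $\pm2$ at $a$ and $b$, and nowhere else.

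Combining these forms with constant ones gives $S_0$ with $\sigma_{S_0}=4g$. Now apply (F2) to $4w(J)-(c_n-c_m)S_0$. ∎

**Proof of (2)⇒(3).** Lemma 3.3, applied to $h=\sigma_S$, gives
$$\sigma_J(\omega)=g(\omega^n)-g(\omega^m),\qquad g\text{ admissible}.\tag{3.1}$$
By Lemma 3.4, a power of $2$ kills $w(J)$ in $W(F)/(\theta-1)W(F)$.

Let $k_0$ be the largest divisor of $k$ prime to $mn$. It is odd, and $w(J)\in(\theta-1)W(F')$ for $F'=\mathbb Q(k_0^{-1}A)$. Coset representatives for $k_0^{-1}A/A$ form an $F$-basis of $F'$. Projection onto the trivial coset commutes with $\theta$ and with the involution. It therefore defines a $\theta$-equivariant transfer $W(F')\to W(F)$.

The coset basis is orthonormal, so this transfer sends $w(J)$ to $k_0w(J)$. Thus the odd number $k_0$ also kills $w(J)$ in the quotient. So $w(J)$ vanishes there, which is (3). ∎

## 4. Lagrangians over the group ring

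Let $R$ be obtained from $\mathbb Z[A]$ by inverting the elements of augmentation $1$. Let $\varepsilon:R\to\mathbb Z$ be the augmentation and $I$ its kernel. A square matrix over $R$ is invertible exactly when its augmentation is.

The ring $R$ is the union of the corresponding localizations $R_i$ of $\mathbb Z[y^{\pm1}]$, where $y=x^{1/(mn)^i}$. Projective $R_i$-modules of finite rank are free by Nakayama's lemma. So Lemma 2.1 applies to each $R_i$ and to $R$.

**Lemma 4.1.** *If invertible hermitian matrices $\lambda,\lambda'$ over $R$ agree in $W(F)$, then $\lambda\oplus M\cong\lambda'\oplus M'$ over $R$ for some metabolic unimodular integer matrices $M,M'$.*

*Proof.* We first show that $W(R)\to W(F)$ is injective. Take a form in the kernel. After rescaling its basis and choosing $y$ as above, it is defined over $\mathbb Z[y^{\pm1}]$ and hyperbolic over $\mathbb Q(y)$. Its determinant $\delta$ satisfies $\delta(1)=\pm1$.

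Projective modules over $\mathbb Z[y^{\pm1}]$ are free. The proof of Lemma 2.1 therefore gives a free unimodular lattice over this ring that agrees with the original lattice after inverting $\delta$. It has signature zero at $y=1$, so it is Witt trivial by (F1). Since $\delta$ is a unit of $R$, injectivity follows.

A metabolic form over $R$ has a matrix $\left(\begin{smallmatrix}0&1\\1&b\end{smallmatrix}\right)$. Every symmetric element of $I$ has the form $a+\bar a$. So a change of basis replaces $b$ by $\varepsilon b$. ∎

Let $\Omega=R[t^{\pm1}]$ be the twisted Laurent ring, with $ta=\theta(a)t$ and $\bar t=t^{-1}$. It contains $\mathbb ZG$, and $\varepsilon$ extends to a map $\Omega\to\Lambda$.

Call an invertible hermitian $2g\times2g$ matrix $\lambda$ over $R$ **split** if there is a $g\times2g$ matrix $L$ over $\Omega$ such that
$$L\lambda L^*=0\qquad\text{and}\qquad \varepsilon L:\Lambda^{2g}\to\Lambda^g\ \text{is onto}.$$
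Metabolic matrices are split, and so are direct sums of split matrices.

For an odd prime power $q$, put $\phi_q=x^{-\varphi(q)/2}\Phi_q(x)$, the symmetrized cyclotomic polynomial.

**Proposition 4.2.** *Let $S\in W(F)$, and suppose $\theta S-S$ is unramified on $R$. Then $\theta S-S=[\lambda_0\oplus\lambda_1]$ for hermitian matrices over $R$ such that $\lambda_1$ is split and*
$$\varepsilon\lambda_0=\begin{pmatrix}-N&1\\1&0\end{pmatrix},\qquad \ell\lambda_0\ell^*=0,\qquad \varepsilon\ell=(1+t,\;N)$$
*for some odd $N\geq1$ and some row $\ell\in\Omega^2$. We can take $N=1$ if $\det S$ has even valuation at every $\phi_q$ with $q$ prime to $mn$.*

*Proof.* Let $\mathcal S$ be the group of classes $S$ for which $\theta S-S$ is unramified on $R$.

**Step 1. The possible ramification.**

Call $\pi$ *special* if it is a rational prime $p$, or if $\pi=\phi_q$ with $q$ a power of a prime $p\nmid mn$. For $k$ prime to $q$,
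$$\Phi_q(y^k)=\prod_{e\mid k}\Phi_{qe}(y),\tag{4.1}$$
and the factors with $e>1$ have augmentation $1$. It follows that a special $\pi$ is prime in each $R_i$, that $R_{(\pi)}$ is a discrete valuation ring, and that $\theta\pi/\pi\in1+I$.

Put $O_\pi=R/\pi$. For $\pi=p$, this is the local ring of $\mathbb F_p[A]$ at the augmentation ideal. For $\pi=\phi_q$, it is $\mathbb Z[\zeta_q]_{(1-\zeta_q)}$. In both cases it is a valuation ring with residue field $\mathbb F_p$, whose maximal ideal is the image of $I$. The involution on its fraction field $\kappa_\pi$ is nontrivial.

*We claim that a class $S\in\mathcal S$ ramifies only at special primes.* Represent $S$ over some $\mathbb Z[y^{\pm1}]$, with determinant $f$. Let $\mathfrak p$ be a ramified prime of residue characteristic zero.

The ramified set is $\theta$-invariant, so every $y^{r^j}$ is a root of $f$ modulo $\mathfrak p$. These elements generate $A$ and have only finitely many images. Two of them have the same image, so the image of $A$ in $(R/\mathfrak p)^\times$ is torsion. It is therefore finite cyclic, of some order $q$ prime to $mn$, and $\Phi_q(x)\in\mathfrak p$.

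Since $\Phi_q(x)$ is not a unit, $q$ is a prime power or $q=1$. If $q=1$, then $\mathfrak p=I$. But every class is unramified at $I$: a symmetric function has even order at $y=1$, so it is a norm times a local unit. This proves the claim. Only finitely many special primes divide $f$, so the ramified set is finite.

**Step 2. Residues of odd rank.**

Let $\mathcal Q$ be the set of $q$ for which $\partial_{\phi_q}S$ has odd rank. Put $\phi=\prod_{q\in\mathcal Q}\phi_q$ and $N=\varepsilon\phi$. Write $O_q=O_{\phi_q}$, with its valuation topology. We use two observations.

(a) Every tuple in $\prod_{q\in\mathcal Q}O_q$ sufficiently close to $0$ lifts to $I$. Indeed, $(1-x)\phi/\phi_q$ is nonzero in $O_q$ and zero in the other factors.

(b) If $v=1-e$ and $c=1+\frac{N+1}{2}e$, then $c^2v\equiv1+Ne\pmod{e^2}$. By iteration, a symmetric element of $O_q$ with residue $1$ can be brought arbitrarily close to $1$ by multiplying by a norm. A symmetric element of $1+I$ can be brought close to $1$ in all the $O_q$ at once, using the norm of an element of $1+I$.

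For $q\in\mathcal Q$, compute the residue of $S$ using $\phi$ as uniformizer, and let $\delta_q$ be its determinant. The classes $S$ and $\theta S$ have equal residues, of odd rank. So
$$(\theta\phi/\phi)\,(\theta\delta_q/\delta_q)$$
is a norm in $\mathbb Q(\zeta_q)$. This remains true if $\delta_q$ is multiplied by a norm or by a nonzero rational number.

A symmetric element has even valuation in $O_q$. So we may make $\delta_q$ a unit with residue $1$, and then, by (b), as close to $1$ as we wish. By (a), choose $b\in I$ reducing to $(\delta_q-1)/2$ for all $q\in\mathcal Q$. Put
$$f=\phi\,(1+b+\bar b).$$
Then $v=f/\theta f\in1+I$ is a norm in each $\mathbb Q(\zeta_q)$.

We next find $a\in1+I$ with $a\bar a\equiv v\pmod\phi$. By (b), we may assume for this purpose that $v$ is close to $1$ in each $O_q$. Write $v=a_q\bar a_q$ there. Then $a_q$ is a unit with residue $\pm1$, and we choose the sign $+1$. The element
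$$a_q\frac{1+\bar a_q}{1+a_q}=1+\frac{v-1}{1+a_q}$$
has the same norm and is close to $1$. Observation (a) now gives $a$.

Thus $a\bar a\,\theta f=f+f^2z$ for a symmetric $z\in I$. Put
$$\tau=at,\qquad\lambda_0=\begin{pmatrix}-f&1\\1&z\end{pmatrix},\qquad\ell=(1+\tau,\;f).$$
Over $F$ we have $\lambda_0\cong\langle-f,\ z+f^{-1}\rangle\cong\langle-f,\theta f\rangle$. Direct multiplication gives
$$\ell\lambda_0\ell^*=f+f^2z-\tau f\bar\tau=0.$$
So $\lambda_0$ has the required form and represents $(\theta-1)\langle f\rangle$. If $\mathcal Q$ is empty, take $f=a=N=1$ and $z=0$.

Replace $S$ by $S-\langle f\rangle\in\mathcal S$. Every residue $\partial_{\phi_q}S$ now has even rank. It remains to represent $\theta S-S$ by a split matrix.

**Step 3. Correction by invariant classes.**

Let $\pi\ne2$ be special. Every nonzero symmetric element of $\kappa_\pi$ has even order in $1-y$, for suitable $y$, so it is a norm times a unit of $O_\pi$. By (F4), reducing $\partial_\pi S$ defines a homomorphism
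$$\rho_\pi:W(F)\to W(\mathbb F_p).$$
We shall subtract $\theta$-invariant classes from $S$ so that $\partial_2S=0$ and all $\rho_\pi S=0$.

Consider $\pi=\phi_q$. By Dirichlet's theorem, choose a prime $d\equiv1\pmod{2mn}$ that is a nonsquare modulo $p$. The only nonzero class of even rank in $W(\mathbb F_p)$ is $\langle1,-d\rangle$. So we can remove $\rho_\pi S$ using
$$S_q=\langle1,-d\rangle\otimes\langle\phi_q\rangle,$$
without changing the other cyclotomic residues.

To see that $S_q$ is invariant, put $u=\theta\phi_q/\phi_q$ and $y=x^{1/(2m)}$. It suffices to show that
$$S'=\langle1,-d\rangle\otimes\langle u,-1\rangle$$
vanishes in $W(\mathbb Q(y))$. By (4.1), the zeros and poles of $u$ on $\mathbb Q[y^{\pm1}]$ are at polynomials $\Phi_{qe}(y)$ with $e\mid2mn$ and $e\ge3$. The factors with $e=1,2$ cancel.

Since $q$ and $e$ are coprime and at least $3$, the field $\mathbb Q(\zeta_{qe})$ is unramified over its real subfield at all finite primes. The primes above $d$ split in this quadratic extension, because their Frobenius fixes $\zeta_e$. Also $d>0$. So $d$ is a local norm everywhere, and is a norm by Hasse's theorem.

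All residues of $S'$ therefore vanish. By Lemma 2.1 and (F1), $S'$ comes from $W(\mathbb Q)$. Setting $y=1$, where $u=1$, shows that $S'=0$.

Now consider rational primes. The field $\kappa_2$ is perfect, because $A$ is 2-divisible. So its symmetric elements are norms, and $W(\kappa_2)=\mathbb Z/2$. The usual residue map
$$W(\mathbb Q)\to\mathbb Z/2\oplus\bigoplus_{p\text{ odd}}W(\mathbb F_p)$$
is onto. Subtracting a class from $W(\mathbb Q)$ therefore removes $\partial_2S$ and all $\rho_pS$. It does not affect the cyclotomic residues.

**Step 4. The remaining residues.**

Let $\pi\ne2$ be special, with $\partial_\pi S\ne0$. Since $\rho_\pi S=0$, the residue is represented by a matrix over $O_\pi$ whose reduction is $\mathbb H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with blocks of some size $s$. Since $2$ is invertible in $O_\pi$, this matrix lifts to a hermitian matrix $h$ over $R$ with $\varepsilon h=\mathbb H$. Put
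$$\beta=(\theta\pi/\pi)\,\theta h\oplus(-h),\qquad\text{so that}\quad(\theta-1)[\pi h]=[\pi\beta].$$

The class $S-[\pi h]$ and its image under $\theta$ are unramified at $\pi$. Hence so is $[\pi\beta]$. By (F4) and (F5), $\beta$ has a Lagrangian summand over $O_\pi$.

We may prescribe the reduction of this Lagrangian over $\mathbb F_p$. Indeed, the orthogonal group of $\mathbb H\oplus-\mathbb H$ over $\mathbb F_p$ is transitive on Lagrangians and is generated by reflections, and reflections lift to isometries of $\beta$ over $O_\pi$.

Lifting a suitable basis, we obtain a $2s\times4s$ matrix $X$ over $R$ and a hermitian matrix $\alpha$ with
$$X\beta X^*=\pi\alpha,\qquad\varepsilon X=\begin{pmatrix}1&0&0&0\\0&0&0&1\end{pmatrix}.\qquad\text{Put}\quad Z=\begin{pmatrix}0&1&0&0\\0&0&1&0\end{pmatrix}.$$
In the $F$-basis given by the rows of $\pi^{-1}X$ and $Z$, the form $\pi\beta$ has matrix
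$$\lambda=\begin{pmatrix}\alpha&X\beta Z^*\\Z\beta X^*&\pi Z\beta Z^*\end{pmatrix}.$$
The diagonal blocks have augmentation zero, and $\varepsilon(X\beta Z^*)=\operatorname{diag}(1,-1)$. So $\lambda$ is invertible over $R$.

We show that $\lambda$ is split. Put
$$D=\begin{pmatrix}t^{-1}&0&1&0\\0&t^{-1}&0&1\end{pmatrix}.$$
Then $D(\pi\beta)D^*=t^{-1}\theta(\pi h)t-\pi h=0$. The rows of $X$ and $Z$ form an $R$-basis, so $D=D_1X+D_2Z$ for matrices $D_1,D_2$ over $\Omega$. Hence $L=(D_1\pi,\;D_2)$ satisfies $L\lambda L^*=0$. Finally,
$$\varepsilon D_2=\begin{pmatrix}0&1\\t^{-1}&0\end{pmatrix}$$
is invertible, so $\varepsilon L$ is onto.

Thus $[\pi h]\in\mathcal S$, and $(\theta-1)[\pi h]$ has a split representative. Subtracting $[\pi h]$ from $S$ removes the residue at $\pi$ and changes no other residue.

After finitely many such subtractions, $S$ is unramified on $R$, by Step 1. By Lemma 2.1, $S=[h]$ with $h$ invertible over $R$. The matrix $\theta h\oplus-h$ is split, with $L=(t^{-1},1)$. This completes the proof. ∎

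## 5. Constructing the solution

We first record the standard passage from homology classes to surfaces; compare [COT, §§7–8].

**Lemma 5.1.** *Let $X$ be a 4-manifold with boundary $M_K$, such that $H_1(M_K)\to H_1(X)$ is an isomorphism. Let $\pi_1X\to G$ be onto. Suppose $\ell_1,\dots,\ell_s\in H_2(X;\mathbb ZG)$ satisfy $\ell_i\cdot\ell_j=0$ for all $i,j$.*

1. *The $\ell_i$ are represented by disjoint embedded connected surfaces $L_i$ with trivial normal bundles, whose fundamental groups die in $G$.*
2. *Suppose also that $X$ is spin, that $\chi(X)=2s$, and that there are $d_j\in H_2(X;\Lambda)$ with $\ell_i\cdot d_j=\delta_{ij}$. Then the $L_i$ can be chosen as half of a basis $L_i,D_i$ of $H_2(X)$, consisting of embedded surfaces with trivial normal bundles that are disjoint except for one point of each $L_i\cap D_i$. Loops on the $D_i$ are null-homologous.*

*Proof.* (1) Represent the classes by connected surfaces in the $G$-cover, and project to generic immersions. Add local kinks so that the signed number of self-intersections with trivial group element is zero.

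The group $G$ is torsion-free. So the hypothesis implies that the normal Euler numbers vanish, and that all double points occur in pairs with the same group element and opposite signs. Remove each pair by tubing one sheet along an arc in the other. The new surfaces still lift and represent the same classes.

(2) Since $X$ is spin, the matrix $(d_i\cdot d_j)$ has the form $b+b^*$. Subtracting combinations of the $\ell_i$ from the $d_j$ makes it zero. Now apply the same procedure to the $d_j$, using the infinite cyclic cover. Remove excess intersections with $L_i$ by adding tubes to $D_j$, so that $L_i$ is unchanged.

By duality, $H_2(X)$ is free of rank $\chi(X)=2s$. The surfaces have a unimodular intersection matrix, so they form a basis. ∎

**Proof of (3)⇒(1) and of Theorem B.**

Put $Y_0=C\cup_{M_J}X_J$. This gluing kills the commutator subgroup of $\pi_1M_J$, which already lies in $(\pi_1C)''$. By (2.2), $\mathcal A(Y_0)=A$ and $\pi_1Y_0/(\pi_1Y_0)''=G$.

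The map $H_1(M_K)\to H_1(Y_0)$ is an isomorphism, and $\chi(Y_0)=\chi(X_J)$. Hence $H_2(Y_0)=H_2(X_J)$, and $Y_0$ has signature zero.

By (2.1), Proposition 4.2 applies to $w(J)=[\lambda_J]$. Use Lemma 4.1, and take the connected sum of $X_J$ with suitable $S^2$-bundles over $S^2$. We may then assume that $\lambda_J\cong\lambda_0\oplus\lambda_1$ over $R$, with $\lambda_0,\lambda_1$ as in that proposition. Let its size be $2g$.

Clear the denominators of the isotropic rows by multiplying on the left by elements of augmentation $1$. This gives classes $\ell_0,\dots,\ell_{g-1}\in H_2(Y_0;\mathbb ZG)$ with all products zero, where $\ell_0$ comes from $\lambda_0$. Intersection with these classes defines a map $H_2(Y_0;\Lambda)\to\Lambda^g$, whose image contains
$$(N,1+t)\oplus\Lambda^{g-1}.\tag{5.1}$$

The vector $(2,N)$ is characteristic for $\varepsilon\lambda_0$. A characteristic vector for $\varepsilon\lambda_1$ lies, modulo $2$, in its Lagrangian. So $w_2(Y_0)$ is dual to $\ell_0+\sum_{i\ge1}e_i\ell_i$ for some integers $e_i$. Replace $\ell_0$ by $\ell_0+N\sum e_i\ell_i$. This preserves (5.1), and $\ell_0$ is now dual to $w_2(Y_0)$.

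Represent the classes by surfaces $L_0,\dots,L_{g-1}$ as in Lemma 5.1(1). We shall perform surgery on $L_0$.

*The exterior.* Let $Y^\circ$ be the exterior of $L_0$. There is an exact sequence
$$H_2(Y^\circ;\Lambda)\to H_2(Y_0;\Lambda)\xrightarrow{\ \cdot\ell_0\ }\Lambda\to\mathcal A(Y^\circ)\to A\to0.$$
By (5.1), the kernel $Q$ of $\mathcal A(Y^\circ)\to A$ is a quotient of $\Lambda/(N,1+t)\cong\mathbb Z/N$. It is generated, as a group, by the meridian of $L_0$. The sequence also shows that $L_1,\dots,L_{g-1}$ have algebraic duals in $H_2(Y^\circ;\Lambda)$. Since $N$ is odd, the same sequence with integer coefficients gives $H_1(Y^\circ)=\mathbb Z$.

A framing of $L_0$ gives a push-off, and hence a homomorphism $H_1(L_0)\to Q$. Changing the framing adds an arbitrary homomorphism from $H_1(L_0)$ to the multiples of the meridian. Choose the framing for which $H_1(L_0)\to Q$ is zero. Use it to identify the new boundary with $L_0\times S^1$.

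*The spin structure.* The manifold $Y^\circ$ has a spin structure that does not extend across $L_0$. After changing it by a class in $H^1(Y_0;\mathbb Z/2)$, it extends over the trace of zero surgery on $K$. Capping $Y_0$ with this trace gives a closed manifold with $H_1=0$, in which $L_0$ is characteristic.

The Rochlin–Freedman–Kirby congruence [FK] for this manifold says that
$$\sigma-L_0\cdot L_0\equiv8\operatorname{Arf}(L_0)\pmod{16},$$
where $L_0$ carries the induced spin structure. The left side is zero, so $\operatorname{Arf}(L_0)=0$. Hence the spin structure on $L_0$ extends over a handlebody $B$.

*The surgery.* Define the spin manifold
$$Y=Y^\circ\cup_{L_0\times S^1}(B\times S^1).$$
Let $a_j,b_j$, $1\le j\le\gamma$, be a geometric symplectic basis of curves on $L_0$, with the $a_j$ bounding discs in $B$. The gluing kills only the $a_j$, and these already vanish in $\mathcal A(Y^\circ)$. Therefore
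$$H_1(Y)=\mathbb Z,\qquad\mathcal A(Y)=\mathcal A(Y^\circ),\qquad\chi(Y)=2(g-1+\gamma).$$

Push the tori $b_j\times S^1$ into $B\times S^1$. Together with $L_1,\dots,L_{g-1}$, they form $g-1+\gamma$ disjoint surfaces with trivial normal bundles, whose fundamental groups die in $G$.

In the infinite cyclic cover, close up the disc bounded by $a_j$ with a 2-chain lying over $Y^\circ$. The resulting classes are dual to the tori. The duals of the $L_i$ lie in $Y^\circ$ and miss the tori. The full pairing matrix is thus block triangular and invertible over $\Lambda$, so Lemma 5.1(2) applies.

Loops that die in $G$ represent elements of the finite group $Q\subset\mathcal A(Y)$. Hence $Y$ is a solution, and it is strict if $N=1$. Since $\mathcal A(Y)\otimes\mathbb Q=\mathcal A(C)\otimes\mathbb Q$, the derivative $J$ is associated to $Y$. This proves Theorem A.

Under the parity hypothesis of Theorem B, the determinant of $S(x^{m/k})$ has even valuation at every special $\phi_q$. Proposition 4.2 then gives $N=1$, so $Y$ is strict.

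Finally, suppose that every cyclotomic factor of $\Delta_J$ has even multiplicity. Let $\mathcal Z$ be the finite set of roots of unity at which $\det S$ has odd order. Norms have even order on the unit circle, and $\det w(J)$ equals $\Delta_J$ up to norms and Laurent units. Taking determinants in (3) shows that $\mathcal Z$ has the same preimage under $\omega\mapsto\omega^m$ and $\omega\mapsto\omega^n$. Thus $m|\mathcal Z|=n|\mathcal Z|$, and $\mathcal Z$ is empty. ∎

**Proof of Corollary D.** Existence is (3.1), and uniqueness follows from Lemma 3.3. For the converse, Lemma 3.4 gives $2^jw(J)=(c_n-c_m)(2S)$ for all large $j$ and suitable $S$. The determinant of $2S$ is a square, so Theorem B applies. ∎

## 6. The counterexamples

For every $m$, every knot occurs as a derivative: tie the untwisted band of a suitable Seifert surface into that knot. So it suffices to choose $J$.

**Proof of Theorem C(1).** Choose a prime $p$ dividing $n^3-m^3$. It is prime to $mn$, and hence odd. Let $\zeta=e^{2\pi i/p}$. Let $S$ be the sum of four copies of
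$$\langle\phi_p(x^{m^2}),\ \phi_p(x^{mn}),\ \phi_p(x^{n^2})\rangle.$$
Put $\pi=\phi_p(x^{m^3})$ and $u=\phi_p(x^{n^3})/\pi$. Then
$$c_nS-c_mS=4\,[\langle\pi u,-\pi\rangle].$$

By (4.1), $\pi$ is prime in $R_0$ and $u$ is a unit. Since $\zeta^{n^3}=\zeta^{m^3}$, l'Hôpital's rule gives $u(\zeta)=r^3$. The residue at $\pi$ is therefore $4[\langle r^3,-1\rangle]$. It vanishes because $r^3$ is a sum of four rational squares.

So $c_nS-c_mS$ is unramified on $R_0$, and its signature at $x=1$ is zero. By Lemma 2.1 and (F3), it equals $w(J)$ for some knot $J$. Since $\det S$ is a fourth power, Theorem B gives a strict solution.

The jump of $\sigma_S$ at $\zeta$ is a sum of three numbers $\pm8$, so it is nonzero. Suppose that $l\,c_kw(J)=c_mw(T)-c_nw(T)$ with $l\ne0$. By Lemma 3.3, the function $\sigma_T(\omega)+l\sigma_S(\omega^k)$ is constant almost everywhere.

Hence $\sigma_T$ jumps at every $k$th root of $\zeta$. One of these roots has order a power of $p$. So $\Delta_T$ is divisible by some $\Phi_{p^j}$, which contradicts $\Delta_T(1)=\pm1$. ∎

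**Proof of Theorem C(2).** For the figure-eight knot, $w(J)$ has a representative of rank two whose determinant is $-(3-x-x^{-1})$ modulo norms. Since
$$3-x^2-x^{-2}=(1+x-x^{-1})(1+x^{-1}-x),$$
we have the well-known equality $c_2w(J)=0$. Theorem B applies with $k=2$ and $S=0$.

Suppose that $w(J)=c_3S-c_2S$. Call a nonzero algebraic number *reciprocal* if it is Galois conjugate to its inverse. Norms have even order at reciprocal numbers, and powers of reciprocal numbers are reciprocal.

Every reciprocal $\alpha$ has a reciprocal cube root. To see this, choose a Galois automorphism $\psi$ with $\psi\alpha=\alpha^{-1}$. The map $\beta\mapsto1/\psi(\beta)$ permutes the three cube roots. Its cube has a fixed point, which is reciprocal.

Let $\mathcal Z$ be the finite set of reciprocal $\alpha$ with $|\alpha|>1$ at which $\det S$ has odd order. Put $\beta_0=(3+\sqrt5)/2$. Taking determinants shows that, for reciprocal $\beta$ with $|\beta|>1$,
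$$\text{exactly one of }\beta^2,\beta^3\text{ lies in }\mathcal Z\iff\beta=\beta_0 .$$
In particular, $\mathcal Z$ is nonempty.

Take $\alpha\in\mathcal Z$ of least modulus, and a reciprocal cube root $\beta$ of $\alpha$. We may assume $\beta\ne\beta_0$, because $e^{2\pi i/3}\beta_0$ is also reciprocal. Then $\beta^2\in\mathcal Z$ has smaller modulus than $\alpha$, a contradiction. ∎

## 7. Doubling operators

**Proof of Theorem E.** By [CD, Proposition 2.11], $M_J$ bounds a null-bordism $V$ in which the meridian $x$ is a nontrivial image of $\eta$ in $H=\mathcal A(V)\otimes\mathbb Q$. Let $\ell\subset H$ be the line spanned by $x$. The hypothesis on the annihilator implies that the lines $t^j\ell$ are all distinct. By Proposition 3.1, $w(J)=\theta S-S$ for some $S\in W(\mathbb Q(H))$.

Suppose that $w(J)\ne0$ in $W(\mathbb Q(x^{\mathbb Q}))$. This class specializes to zero at $x=1$, so it does not come from $W(\mathbb Q)$. By Lemma 2.1 and (F1), it ramifies at some prime $\mathfrak q$ of $\mathbb Q[x^{\mathbb Q}]$.

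This prime is not the augmentation ideal, so the involution on its residue field is nontrivial. Its local ring is a discrete valuation ring, since adjoining roots of $x$ is unramified. It has a symmetric uniformizer by Hilbert's Theorem 90.

Put $\mathfrak p=\mathfrak q\,\mathbb Q[H]$. The residue of $w(J)$ remains nonzero at $\mathfrak p$, by the injectivity in (F4).

Every nonzero element of $t^j\mathfrak p$ has two distinct monomials whose difference in $H$ lies in $t^j\ell$. So $\Delta_J(x)\notin t^j\mathfrak p$ for $j\ne0$, and $w(J)$ is unramified at those primes.

The equation $w(J)=\theta S-S$ now forces $S$ to ramify at $t^j\mathfrak p$ either for all $j\ge0$ or for all $j<0$. Represent $S$ by a matrix over $\mathbb Q[H]$. Then infinitely many distinct lines $t^j\ell$ contain a nonzero difference of monomials of its determinant. This is impossible.

Hence $c_kw(J)=0$ for some $k$, and $J_{(k,1)}$ is algebraically slice. ∎

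For example, suppose $\Delta_J=3x^2-7x+3$. Its roots are real, so $\sigma_J=0$ and [CD, Theorem 1.10] gives no obstruction. Over $\mathbb Q_3$ the roots $\alpha^{\pm1}$ have valuations $\pm1$. So the factors $x^k-\alpha^{\pm1}$ of $\Delta_J(x^k)$ are irreducible over $\mathbb Q_3$, and neither is rational. Thus $\Delta_J(x^k)$ is irreducible over $\mathbb Q$, and no cable $J_{(k,1)}$ is algebraically slice. By Theorem E, $P_\eta(J)$ is not 1.5-solvable.
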